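# Excited states of the trapped Gross–Pitaevskii equation: global uniqueness, uniform Thomas–Fermi asymptotics, and stability of the dark soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the one-dimensional defocusing cubic Gross–Pitaevskii equation in any convex trap, we prove that the state with $m$ zeros is unique up to sign, is nondegenerate, and has Morse index $m$. This holds for every $m$ and throughout the range of existence. For the harmonic trap we approximate this state by the ground state times $m$ dark solitons, with an error of sharp order, and we locate its zeros. The estimates are uniform in $m$ as long as $m\varepsilon$ is small. We also prove that the first excited state is spectrally stable at every amplitude, and that its oscillation frequency tends to $1/\sqrt2$ times the trap frequency.

## 1. Introduction

The real stationary solutions of $i\varepsilon u_t+\varepsilon^2u_{xx}+(1-x^2-|u|^2)u=0$ satisfy
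$$\varepsilon^2u''+(1-x^2-u^2)u=0,\qquad x\in\mathbb R. \tag{1}$$
A *state* is a nonzero real solution that tends to $0$ at $\pm\infty$. We write $\eta$ for the positive state. The substitution $u(x)=\sqrt\varepsilon\,U(x/\sqrt\varepsilon)$ turns (1) into the case $V=x^2$, $\mu=1/\varepsilon$ of
$$-u''+(V(x)-\mu)u+u^3=0. \tag{2}$$

### Previous results

Pelinovsky [P] constructed states of (1) with $m=1$ and $m=2$ zeros for sufficiently small $\varepsilon$. He proved that they lie within $O(\varepsilon^{2/3})$, in $L^\infty$, of $\eta$ times a product of dark solitons. For $m=2$ the solitons are centred at
$$\pm\tfrac{\varepsilon}{\sqrt2}\left(|\log\varepsilon|-\tfrac12\log|\log\varepsilon|+\tfrac32\log2+o(1)\right).$$
His contraction argument gives uniqueness near the approximate solution. For general $m$, [P] states as an expectation the Toda-type equations derived formally by Coles, Pelinovsky and Kevrekidis [CPK]. It leaves the stability problem open.

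To my knowledge, these are the best rigorous results on the excited states of (1) away from the small-amplitude regime. The related literature includes the following.

- Refined asymptotics of the ground state are proved in [GP, KS].
- Branches of excited states were computed in [KAT], and a numerical procedure for listing all states is given in [AZ].
- Stability of the first excited state is known from numerical and asymptotic studies; see [ZAKP] and the review [F]. The frequency ratio $1/\sqrt2$ was derived formally by Busch and Anglin [BA].
- Clusters of a fixed number of layers in inhomogeneous bistable equations are studied in [NT, ACH], and Morse indices are computed in [ACH]. These are small-$\varepsilon$ results. Equation (1) is not bistable for $|x|\ge1$.

### New results

Let $V\in C^2(\mathbb R)$ be convex, with $V\to+\infty$ at $\pm\infty$. Let $\lambda_0<\lambda_1<\cdots$ be the eigenvalues of $H=-\partial_x^2+V$. For a state $u$ of (2), put
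$$L_-=H-\mu+u^2,\qquad L_+=H-\mu+3u^2 .$$

**Theorem 1 (classification).** *Let $m\ge0$. Equation (2) has a state with exactly $m$ zeros if and only if $\mu>\lambda_m$. This state is unique up to sign and depends smoothly on $\mu$. Its linearization $L_+$ is invertible and has exactly $m$ negative eigenvalues.*

Thus, for every $\varepsilon<1/(2m+1)$, equation (1) has exactly one state $u_m$ that has $m$ zeros and is positive near $+\infty$. By uniqueness, $u_m(-x)=(-1)^mu_m(x)$. Denote its zeros by $x_1<\dots<x_m$, and set
$$\delta=m\varepsilon,\qquad \Lambda=\log\frac1\delta,\qquad h=\begin{cases}\varepsilon^2,&m=1,\\ \delta^2\Lambda^2,&m\ge2,\end{cases}\qquad \Pi(x)=\prod_{j=1}^m\tanh\frac{x-x_j}{\sqrt2\,\varepsilon}.$$

**Theorem 2 (uniform asymptotics).** *There are absolute constants $\delta_0,c,C>0$ such that, whenever $m\ge1$ and $m\varepsilon\le\delta_0$,*
$$|u_m-\eta\Pi|\le Ch\,\eta\ \text{ on }\mathbb R,\qquad \|u_m-\eta\Pi\|_{L^\infty}\ge ch. \tag{3}$$
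*For $1\le j<m$, with absolute implied constants,*
$$x_{j+1}-x_j=(1+O(h))\,\frac{\varepsilon}{\sqrt2}\,\log\frac{4\sqrt2}{\varepsilon\,(x_{j+1}+\dots+x_m)}, \tag{4}$$
$$x_{j+1}-x_j=(1+O(h))\,\frac{\varepsilon}{\sqrt2}\left[\log\frac{8}{\varepsilon^2j(m-j)\Lambda}+O\!\left(\frac{\log\Lambda}{\Lambda}\right)\right]. \tag{5}$$

The error $\varepsilon^{2/3}$ of [P] is therefore replaced by the exact orders $\varepsilon^2$ for $m=1$ and $\varepsilon^2\log^2\varepsilon$ for each fixed $m\ge2$. For fixed $m$, (4) gives
$$32\,e^{-\sqrt2(x_{j+1}-x_j)/\varepsilon}=4\sqrt2\,\varepsilon\,(x_{j+1}+\dots+x_m)\left(1+O(\varepsilon^2|\log\varepsilon|^3)\right).$$
This is the summed form of the Toda system predicted in [CPK, P]. The theorem also allows $m$ to be as large as $\delta_0/\varepsilon$.

In the variables of (2), with $V=x^2$, the spectral stability problem is
$$\lambda f_1=L_-f_2,\qquad \lambda f_2=-L_+f_1 . \tag{6}$$
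The rescaling does not change time, and the trap frequency is $2$.

**Theorem 3 (stability).** *Let $m=1$. For every $\varepsilon\in(0,1/3)$ the spectrum of (6) is purely imaginary. There is exactly one $\omega_\varepsilon\in(0,2)$ for which $i\omega_\varepsilon$ is an eigenvalue with an even eigenvector. Moreover $\omega_\varepsilon\to\sqrt2$ as $\varepsilon\to0$.*

We do not treat nonlinear stability, or the spectrum for $m\ge2$.

Several ideas below have precedents. Division by the ground state is the device of Lassoued and Mironescu [LM]. Yanagida [Y] used a convexity condition on the coefficients to obtain instability in inhomogeneous equations. Tracking the energy between layers is standard; compare [NT, ACH]. The main new steps are the identities (11), (26) and (27), and the estimates uniform in $m$.

## 2. Proof of Theorem 1

Put $W=V-\mu$ and $X=\{u\in H^1:\int|V|u^2<\infty\}$. Near infinity we have $W\ge1$. There a state has one sign, $|u|$ is convex and decays exponentially, and $u'\to0$. Multiplying (2) by $u$ and integrating shows that $u\in X$. Conversely, nonzero solutions in $X$ are states.

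Write $\lambda_n(L)$, $n\ge0$, for the eigenvalues of a Schrödinger operator $L$. Since $L_-u=0$, Sturm's oscillation theorem gives
$$u\text{ has exactly }m\text{ zeros}\iff\lambda_m(H+u^2)=\mu. \tag{7}$$
In particular, $\mu>\lambda_m$ is necessary.

**Lemma 4.** *Let $u$ be a state, $a=u'/u$ and $q=-a'$. Then $q>0$ wherever $u\ne0$.*

*Proof.* The function $E=u'^2-Wu^2-\frac12u^4$ is integrable, and $E'=-V'u^2$. By convexity of $V$, it first increases and then decreases, strictly so near infinity. Hence $E>0$ and $E(\pm\infty)=0$. Since $q=a^2-W-u^2$, we get
$$E(x)=\int_x^\infty V'u^2,\qquad q+\tfrac12u^2=\frac{E}{u^2}>0. \tag{8}$$
Differentiating $q=a^2-W-u^2$ twice gives
$$-q''-2aq'+2(q+u^2)\,q=V''+4u'^2 . \tag{9}$$
On a nodal interval, the right side is nonnegative and not identically zero. The coefficient $2(q+u^2)$ is positive by (8). At a finite endpoint $q\to+\infty$, and at an infinite endpoint $\liminf q\ge0$ by (8). The weak and strong maximum principles give $q>0$. ∎

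For $\mu>\lambda_0$, a positive state $\eta$ is obtained by minimizing $\int(u'^2+Wu^2+\frac12u^4)$ over $X$. Put $p=-\eta'/\eta$. Then $W=p^2-p'-\eta^2$, and $p'>0$ by Lemma 4. For any state $u$, the quotient $v=u/\eta$ satisfies
$$v''-2pv'+\eta^2(1-v^2)v=0. \tag{10}$$

**Lemma 5.** *Suppose $u$ has $m\ge1$ zeros. Then $|v|<1$. The function $v'$ has exactly one zero between consecutive zeros of $v$, and no others. At infinity, $v'$ and $v''$ are $O(\eta^2)$.*

*Proof.* The function $J=\eta^2v'=\eta u'-\eta'u$ tends to $0$ at $\pm\infty$, and $J'=\eta^4(v^2-1)v$.

Suppose $|v(x_0)|\ge1$. After changing the sign of $u$ and the direction of $x$ if necessary, we have $v(x_0)\ge1$ and $v'(x_0)\ge0$. These are not both equalities, since $v\not\equiv1$. Then $v>1$ on $(x_0,\infty)$, and $J$ is positive and increasing there. This is a contradiction, so $|v|<1$.

It follows that $J$ is strictly monotone on each nodal interval. It vanishes exactly once in each bounded one, by Rolle's theorem. It does not vanish in the unbounded ones, since $J(\pm\infty)=0$. The zeros of $v$ are simple.

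For large $x$ the function $p$ is positive and increasing, so
$$|v'|\le\eta^{-2}\int_x^\infty\eta^4\le\frac{\eta^2}{4p}.$$
Now (10) gives $v''=O(\eta^2)$. The same argument applies at $-\infty$. ∎

**The Morse index.** By (7), $\lambda_m(L_+)>\lambda_m(L_-)=0$. For $m\ge1$ it remains to show that $\lambda_{m-1}(L_+)<0$.

Let $w=v'$. Differentiate (10), and use (10) again to eliminate $w'$. This gives $w''=(2p'+4p^2-\eta^2+3u^2)w$, that is,
$$L_+w=-3(p'+p^2)\,w. \tag{11}$$
By Lemma 5, $w\in X$ and $w$ has exactly $m$ nodal intervals. On each such interval $I$,
$$\int_I\left(w'^2+(W+3u^2)w^2\right)=-3\int_I(p'+p^2)w^2<0 .$$
The functions $w\mathbf 1_I$ thus span an $m$-dimensional subspace of $X$ on which the form of $L_+$ is negative definite. Hence $\lambda_{m-1}(L_+)<0<\lambda_m(L_+)$.

**Counting the states.** Let $\mathcal S\subset(\lambda_m,\infty)\times X$ be the set of pairs $(\mu,u)$ such that $u$ is a state with $m$ zeros. The eigenvalues in (7) are simple and continuous in $u$, so the number of zeros is locally constant among states. Since $L_+$ is invertible, the implicit function theorem shows that $\mathcal S$ is locally a smooth graph over $\mu$.

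Multiplying (2) by $u$ gives
$$\int\left(u'^2+W_+u^2+\tfrac12u^4\right)\le\tfrac12\int W_-^2,$$
where $W_\pm$ are the positive and negative parts of $W$. The embedding $X\subset L^2\cap L^6$ is compact. By the equation, any sequence in $\mathcal S$ with bounded $\mu$ therefore has a subsequence converging in $\mathbb R\times X$. The limit solves (2) and satisfies $\lambda_m(H+u^2)=\mu$. So it belongs to $\mathcal S$ if $\mu>\lambda_m$, and it has $u=0$ if $\mu=\lambda_m$.

The projection $\mathcal S\to(\lambda_m,\infty)$ is thus a proper local homeomorphism. Its fibres have constant finite cardinality, and they shrink to $u=0$ as $\mu\downarrow\lambda_m$.

Let $\phi_m$ be the normalized eigenfunction of $H$ for $\lambda_m$. By the theorem on bifurcation from a simple eigenvalue [CR], the nonzero solutions near $(\lambda_m,0)$ form one smooth curve
$$u=t\phi_m+O(t^2),\qquad \mu=\lambda_m+t^2\!\int\phi_m^4+O(t^3).$$
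By (7), they have $m$ zeros. Each $\mu$ slightly above $\lambda_m$ corresponds to exactly two values of $t$. So every fibre consists of two points, necessarily $\pm u$. ∎

## 3. Proof of Theorem 2

We use the variables of (1), with $u=u_m$, $v=u/\eta$ and $p=-\eta'/\eta$. All constants are absolute, and $\delta_0$ is decreased when necessary. Note that $\varepsilon\le\delta\le\delta_0$.

### 3.1. The ground state and a change of variable

**Lemma 6.** *For small $\varepsilon$ we have $\eta<1$ on $\mathbb R$. On $|x|\le1/3$,*
$$\eta\ge\tfrac12,\qquad\eta^2=1-x^2+O(\varepsilon^2),\qquad p'=1+O(x^2+\varepsilon^2). \tag{12}$$

*Proof.* The function $\eta$ is even, and $q=p'>0$. The identities in Lemma 4 become
$$\varepsilon^2q=\varepsilon^2p^2+1-x^2-\eta^2,\qquad \mathcal Mq=2+4p^2\eta^2,$$
where $\mathcal M=-\varepsilon^2\partial_x^2+2\varepsilon^2p\,\partial_x+2(\varepsilon^2q+\eta^2)$. The first identity gives $\eta\le\eta(0)<1$.

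If $\eta(1/2)<1/2$, then $1-x^2-\eta^2\ge3/16$ on $[1/2,3/4]$. For small $\varepsilon$, Sturm comparison would force $\eta$ to vanish there. So $\eta\ge1/2$ on $[0,1/2]$, and $\int_0^{1/2}p\le\log2$. As $p$ is increasing, we obtain $|p|\le C$ and $q\le C\varepsilon^{-2}$ on $|x|\le0.45$.

Let $\Gamma_r=\cosh(x/2\varepsilon)/\cosh(r/2\varepsilon)$. Since $xp\ge0$, on $|x|\le1/2$ we have
$$\mathcal M\Gamma_r\ge0,\qquad\mathcal M1\ge\tfrac12,\qquad\mathcal M(x^2+8\varepsilon^2)\ge\tfrac12x^2+2\varepsilon^2 .$$
Comparison gives $q\le C+C\varepsilon^{-2}\Gamma_{0.45}$ on $|x|\le0.45$. On $|x|\le0.4$ it follows that
$$q\le C,\qquad |p|\le C|x|,\qquad \eta^2=1-x^2+O(\varepsilon^2),\qquad \mathcal M(q-1)=O(x^2+\varepsilon^2).$$
A second comparison gives $|q-1|\le C(x^2+8\varepsilon^2)+C\Gamma_{0.4}$, which proves (12). ∎

Define
$$s=\frac1{\sqrt2\,\varepsilon}\int_0^x\eta\ \in(-S,S),\qquad y(s)=v(x),\qquad b(s)=\frac{3\sqrt2\,\varepsilon\,p(x)}{\eta(x)} .$$
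With dots for $s$-derivatives, the equation for $v$ becomes
$$\ddot y-b\dot y+2(1-y^2)y=0. \tag{13}$$
Put $s_j=s(x_j)$, $S_0=s(1/3)$ and $S_1=s(1/4)$. Both $S_1$ and $S_0-S_1$ are comparable to $1/\varepsilon$. The function $b$ is odd and increasing. Together with (12), this gives
$$b=6\varepsilon^2s\left(1+O(\varepsilon^2(1+s^2))\right),\qquad c\varepsilon^2s\le b\le C\varepsilon^2s\qquad(0\le s\le S_0). \tag{14}$$

The even function
$$G=(1-y^2)^2-\dot y^2\quad\text{satisfies}\quad\dot G=-2b\dot y^2. \tag{15}$$
So $G$ is strictly decreasing on $[0,S)$. By Lemma 5, $\dot y\to0$ at $S$. Hence $G>0$ everywhere, that is, $|\dot y|<1-y^2$.

An *arc* is an interval in whose interior $y\dot y\ne0$. We parametrize it by $t=\pm s+\text{const}$ so that $Y=|y|$ increases. On an arc, primes denote $t$-derivatives. Put $\beta=\pm b$, $Y=\tanh\theta$, $\sigma=\theta'\in(0,1)$ and $\zeta=Y'/Y>0$. Then
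$$\sigma'=\beta\sigma-2Y(1-\sigma^2),\qquad\zeta'=\beta\zeta-\zeta^2-2(1-Y^2). \tag{16}$$

### 3.2. The zeros are near the origin

Consider an arc in $[-S_0,S_0]$, so that $|\beta|\le1$. Suppose that $G\ge G_*>0$ on it.

- While $Y\le1/2$, we have $\zeta'\le-1-\zeta^2/2$. This part of the arc has length less than $3$.
- When $Y\ge1/2$ and $\sigma\le1/2$, we have $\sigma'\le-1/4$. Once this occurs, the arc ends within time $2$.
- On the remaining part $\theta'\ge1/2$, and $\cosh^4\theta\le1/G_*$.

The arc therefore has length at most $5+\frac12\log(16/G_*)$.

Next, if $s>0$ has $n$ zeros of $y$ to its right, then
$$G(s)\ge\min\{\tfrac14,\ \tfrac12nb(s)\}.$$
To see this, suppose $G(s)\le1/4$. Consider the maximal arc extending to the right from one of these zeros. At its end $\dot y\to0$, so $Y$ passes $1/2$. While $Y\le1/2$, we have $Y'^2\ge\frac9{16}-\frac14>\frac14$. So $G$ drops along this arc by at least $2b(s)\int Y'\,dY\ge b(s)/2$. Summing over the $n$ arcs proves the claim.

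Let $R=\min\{s_m,S_0\}$, and suppose $R>m$. The zeros cut $(R/2,R)$ into intervals, each made of at most two arcs. Different intervals have different numbers $n\in\{1,\dots,m\}$ of zeros to their right. On such an interval $G\ge c\,nm\varepsilon^2=c\,\delta^2n/m$. Hence
$$R\le C\sum_{n=1}^m\left(\Lambda+\log\frac mn\right)\le Cm\Lambda .$$
This bound is trivial if $R\le m$. Since $m\Lambda=\delta\Lambda/\varepsilon$, for small $\delta_0$ we conclude that
$$s_m\le Cm\Lambda\le S_1/2,\qquad x_m\le C\delta\Lambda. \tag{17}$$

### 3.3. The outer arcs

For $s\ge s_m$, put $t=s-s_m$ and $\rho=1-\sigma\in(0,1)$. We showed that $Y\ge1/2$ for $t\ge3$. So (16) gives $\rho'\ge\mathbf 1_{\{t\ge3\}}\rho-b$. Integrating backwards from $S_0$, we find for $s_m\le s\le S_1$ that
$$\rho(s)\le Ce^{-(S_0-s)}+C\int_s^{S_0}e^{-(r-s)}b(r)\,dr\le C\varepsilon^2(1+s).$$
Thus $0\le t-\theta\le C\varepsilon^2(1+s)t\le t/2$. On $[s_m,S_1]$ it follows that
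$$\begin{gathered}Y\le\tanh t,\qquad Y'<1-Y^2\le4e^{-t},\\ |Y-\tanh t|+|Y'-\operatorname{sech}^2t|\le C\varepsilon^2(1+s_m)(1+t)^2e^{-t}.\end{gathered} \tag{18}$$

Put $\kappa=\delta^2\Lambda$. Then $G(s_m)\le2\rho(s_m)\le C\kappa$. Since $|\dot y|<1$ and $y$ has total variation at most $2m$, we also have $G(0)-G(s_m)\le4m\,b(s_m)\le C\kappa$. Hence
$$G\le C\kappa\ \text{ everywhere},\qquad |b|\le C\kappa\ \text{ on }[s_1,s_m]. \tag{19}$$

### 3.4. The inner arcs

In §§3.4–3.5 we assume $m\ge2$, so that $h=\kappa\Lambda$. Let $\hat s_j$ be the critical point of $y$ in $(s_j,s_{j+1})$. Put $G_j=G(\hat s_j)$ and $d_j=s_{j+1}-s_j$.

Fix $j$, and let $r=\sqrt{G_j}$ and $A=|y(\hat s_j)|=\sqrt{1-r}$. The solution of the autonomous equation with the same amplitude is
$$P(t)=A\operatorname{sn}(\sqrt{1+r}\,t,k),\qquad k^2=\frac{1-r}{1+r},\qquad P'^2=(1-P^2)^2-G_j .$$
It increases from $0$ to $A$ on $[0,T]$, where $T=K/\sqrt{1+r}$.

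We use classical formulas for elliptic integrals and functions [DLMF, §§19.5, 19.12, 20.5, 22.2, 22.6]. With $k'^2=1-k^2$ and $\ell=\log(4/k')$,
$$K=\ell+\tfrac14k'^2(\ell-1)+O(k'^4\ell),\qquad K'=\tfrac\pi2\left(1+\tfrac14k'^2+O(k'^4)\right).$$
Jacobi's product formula, after the imaginary transformation, reads
$$P(t)=(1-r^2)^{1/4}\tanh(\gamma t)\prod_{n\ge1}\tanh\big(\gamma(2nT-t)\big)\tanh\big(\gamma(2nT+t)\big),\qquad\gamma=\frac{\pi\sqrt{1+r}}{2K'} .$$
Substitute $k'^2=2r/(1+r)$. The terms of order $r$ cancel in both $\gamma$ and $T$. We get $\gamma=1+O(G_j)$ and, on $[0,T]$,
$$\begin{gathered}T=\tfrac14(1+O(G_j))\log(64/G_j),\\ P=\tanh t\,\tanh(2T-t)+O(G_j),\qquad P'^2=\operatorname{sech}^4t+O(G_j).\end{gathered} \tag{20}$$
For the formula for $P$, note that the omitted factors have product $1+O(e^{-4\gamma T})=1+O(G_j)$. We also used the estimate $\tanh((1+\alpha)t)=\tanh t+O(|\alpha|)$, which is uniform in $t$ for $|\alpha|\le1/2$. The formula for $P'^2$ then follows from $1-P^2=\operatorname{sech}^2t+O(G_je^{2t})$.

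Now take either of the two maximal arcs ending at $\hat s_j$, with $t=0$ at its zero. Regard the speeds $Y'$ and $P'$ as functions $Q$ and $Q_0$ of the level $Y\in[0,A]$. The function $Q_0$ is decreasing, and
$$Q_0^2=(A^2-Y^2)(2-A^2-Y^2)\ge\tfrac14(A-Y)^2 .$$
Let $\bar Q(Y)=\max_{[Y,A]}Q$. By (15) and (19),
$$|Q^2-Q_0^2|\le C\kappa(A-Y)\bar Q\le C\kappa\,Q_0\bar Q .$$
Taking the maximum over $[Y,A]$ gives $\bar Q^2\le Q_0^2+C\kappa Q_0\bar Q$. Hence $\bar Q\le2Q_0$, and so $Q=(1+O(\kappa))Q_0$.

The times that $Y$ and $P$ take to reach any given level therefore agree up to a factor $1+O(\kappa)$. With (20), this yields
$$d_j=\tfrac12(1+O(\kappa))\log(64/G_j),\qquad d_j\ge c\Lambda,\qquad e^{-2d_j}\le C\kappa, \tag{21}$$
$$|y(s)|=\tanh(s-s_j)\tanh(s_{j+1}-s)+O(\kappa)\quad\text{on }[s_j,s_{j+1}]. \tag{22}$$
Writing $Y'^2dt=Q\,dY$, we also obtain, for $n=0,1$,
$$\int_{\rm arc}t^nY'^2\,dt=M_n+O(\kappa+G_jT^{n+1})=M_n+O(h\Lambda^n). \tag{23}$$
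Here $M_n=\int_0^\infty t^n\operatorname{sech}^4t\,dt$, and $M_0=2/3$. By (18), the final estimate in (23) also holds for the arc $[s_m,S_1]$.

### 3.5. The positions of the zeros

Set $\hat s_m=S_1$ and $G_m=G(S_1)$. By (18), $G_m=O(e^{-c/\varepsilon})$.

Let $s_i>0$. Then $s_i\ge c\Lambda$, by symmetry and (21). Integrate (15) over the two arcs adjacent to $s_i$, on which $s=s_i\pm t$. On inner arcs the relative error in (14) is $O(h)$. On the outer arc it is $O(h(1+t)^2)$, and the factor $(1+t)^2$ is absorbed by the decay in (18). The two terms $M_1$ in (23) cancel, so
$$G_{i-1}-G_i=12\varepsilon^2\left[\tfrac43s_i+O(hs_i+h\Lambda)\right]=16\varepsilon^2s_i(1+O(h)).$$

Put $\Sigma_j=\sum_{i>j}s_i$. Summation gives $G_j=16\varepsilon^2\Sigma_j(1+O(h))$ for $m/2\le j<m$. Both $G_j$ and $\Sigma_j$ are invariant under $j\mapsto m-j$, so this holds for all $1\le j<m$. By (21),
$$d_j=\tfrac12(1+O(h))\log\frac4{\varepsilon^2\Sigma_j}. \tag{24}$$
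On $[x_1,x_m]$ we have $\eta=1+O(h)$. Hence $x_i=\sqrt2\varepsilon s_i(1+O(h))$ and $x_{j+1}-x_j=\sqrt2\varepsilon d_j(1+O(h))$. This proves (4).

Since $\Sigma_0=\Sigma_m=0$ and $2\Sigma_j-\Sigma_{j-1}-\Sigma_{j+1}=d_j$, we have
$$\Sigma_j=\sum_{l=1}^{m-1}N_{jl}d_l,\qquad N_{jl}=\frac{\min(j,l)\,(m-\max(j,l))}m .$$
These coefficients satisfy $\sum_lN_{jl}=\frac12j(m-j)$ and $0<N_{jl}\le j(m-j)/m$.

From $d_l\ge c\Lambda$ we get $\Sigma_j\ge cj(m-j)\Lambda$. From (17) we get $\Sigma_j\le\min(j,m-j)s_m\le Cj(m-j)\Lambda$. Inserting these bounds in (24) gives
$$d_l=(1+O(h))\left[\Lambda+\tfrac12\log\frac{m^2}{l(m-l)}+O(\log\Lambda)\right].$$
As $\sum_l\log\frac{m^2}{l(m-l)}\le2m$ and $h\Lambda\le C$, it follows that
$$\Sigma_j=\tfrac12j(m-j)\left(\Lambda+O(\log\Lambda)\right).$$
Together with (24), this proves (5). The case $j=m-1$ also gives $x_m^2\ge ch$.

### 3.6. The profile

Let $m\ge1$ again. We have $(x_{j+1}-x_j)/(\sqrt2\varepsilon)\ge d_j$. On any nodal interval, consider the factors of $\Pi$ whose centres are not endpoints of that interval. By (21) and a geometric series, their product has modulus $1+O(\kappa)$. If $m=1$, there are no such factors.

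On $[x_j,x_{j+1}]$, formula (22) and $\eta=1+O(h)$ now give $v=\Pi+O(h)$.

For $x_m\le x\le1/4$, put $z=(x-x_m)/(\sqrt2\varepsilon)$ and $t=s-s_m$. By (12), $z/2\le t\le z$ and $z-t\le Ch(1+z)^3$. Since $\varepsilon^2(1+s_m)\le Ch$, (18) gives $v=\tanh z+O(h)$. For $x\ge1/4$, both $v$ and $\tanh z$ equal $1+O(e^{-c/\varepsilon})$, by monotonicity. By symmetry, this proves the upper bound in (3).

For the lower bound, take $z=1$. Near the origin, (12) gives $\eta(x)\le e^{-x^2/4}$. So $t\le1-c(x_m^2+\varepsilon^2)\le1-ch$, and (18) gives $v\le\tanh1-ch$. At the same point, $\Pi=\tanh1$ if $m=1$, and $\Pi\ge\tanh1-Ch/\Lambda$ if $m\ge2$. Since $\Lambda$ is large and $\eta\ge1/2$ there, the lower bound follows. ∎

## 4. Proof of Theorem 3

We use (2) with $V=x^2$ and $\mu>3$. Let $u$ be the odd state that is positive on $(0,\infty)$. It is a Schwartz function.

By (7) and Theorem 1, $L_-\ge0$ and $L_+>0$ on odd functions. On even functions, each of $L_\pm$ is invertible and has exactly one negative eigenvalue. Direct differentiation gives
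$$L_+u'=-2xu,\qquad L_-(xu)=-2u'. \tag{25}$$
On even functions, define $B_\tau=L_+-\tau L_-^{-1}$. By (25),
$$B_4u'=0,\qquad\langle L_-^{-1}u',u'\rangle=\tfrac14\|u\|_{L^2}^2>0 .$$

### 4.1. A positivity property

**Proposition 7.** *The operator $B_4$ is nonnegative, and its kernel is spanned by $u'$.*

*Proof.* We use $a$, $q$ and $E$ from Lemma 4. On $(0,\infty)$, define
$$\mathcal K=L_++6q,\qquad g_0=-\frac u2\left(\frac E{u^2}\right)'=xu+\frac{Eu'}{u^2}.$$

*Step 1. We claim that*
$$\mathcal Kg_0=xu^3,\qquad g_0>0. \tag{26}$$
Put $\phi=u'/u^2=a/u$. From $a'=W+u^2-a^2$ we obtain
$$\phi'=\frac{a'-a^2}u,\qquad\phi''=\frac{2x+2au^2-5aa'+a^3}u,\qquad\mathcal K\phi=-\frac{2x}u .$$
Using $E'=-2xu^2$, we then find
$$\mathcal K(E\phi)=-\frac{2xE}u+4xua'+2u',\qquad\mathcal K(xu)=-2u'+2xu^3-6xua'.$$
The sum is $2xu^3-2xu(E/u^2+a')$, which equals $xu^3$ by (8).

For positivity, let $n=g_0/u$. Then $n\to+\infty$ as $x\downarrow0$, and
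$$(u^2n')'=u^2\left[(2u^2+6q)n-xu^2\right],\qquad q>0.$$
Suppose $n$ has a first zero. Beyond it, $n<0$ and $u^2n'$ is negative and decreasing. Since $(E/u^2)''=-2n'$, this forces $E/u^2\ge cx^2$ for large $x$. But Lemma 4 gives $u(r)\le u(x)e^{-c(r-x)}$ for large $x$ and $r\ge x$. So $E/u^2=O(x)$ by (8), a contradiction. This proves (26).

*Step 2. A sum of squares.* Let $f\in C_c^\infty(\mathbb R)$ be real and even. Put
$$\chi=L_-^{-1}f,\qquad F(x)=\int_x^\infty uf,\qquad\xi=F/u^2,\qquad g=u\xi',\qquad\psi=g/g_0 .$$
Then $f=-(g+2u'\xi)$. Also $(\chi/u)'=\xi$, because $u\chi'-u'\chi$ has derivative $-uf$ and vanishes at infinity.

Write $\simeq$ for equality on $(0,\infty)$ up to an exact derivative. We have
$$L_+(u'\xi)=-2xu\xi-ag'-(2a'+a^2)g,$$
and therefore
$$\begin{aligned}fL_+f&\simeq gL_+g+4gL_+(u'\xi)+4u'\xi L_+(u'\xi),\\ 4gL_+(u'\xi)&\simeq-8xu^2\xi\xi'-(6a'+4a^2)g^2,\\ 4u'\xi L_+(u'\xi)&\simeq4a^2g^2-8xuu'\xi^2 .\end{aligned}$$
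Adding these gives
$$fL_+f\simeq g\mathcal Kg-4x(u^2\xi^2)'\simeq g\mathcal Kg+4u^2\xi^2 .$$
Moreover $f\chi=-F'\chi/u\simeq u^2\xi^2$. By (26), $g\mathcal Kg\simeq g_0^2\psi'^2+xu^3g_0\psi^2$. Thus
$$fB_4f=g_0^2\psi'^2+xu^3g_0\psi^2+J'. \tag{27}$$
Here $J$ is a linear combination of
$$g(u'\xi)'-g'u'\xi,\quad ag^2,\quad u'^2\xi\xi',\quad xu^2\xi^2,\quad F\chi/u,\quad g_0^2\psi\psi' .$$
Each of these vanishes for large $x$. Each is also an odd function which, near $0$, is a smooth function divided by a power of $x$.

Both $\xi$ and $E/u^2$ have the form $\alpha x^{-2}+(\text{smooth even function})$, with $\alpha\ne0$ for $E/u^2$. So $\psi=-2\xi'/(E/u^2)'$ is smooth at $0$, and $\psi=\psi(0)+O(x^4)$. Since $g_0=O(x^{-2})$, (27) shows that $J'$ is bounded near $0$. The expansion of $J$ at $0$ therefore contains no negative powers. As $J$ is odd, $J(0+)=0$.

Integrating (27) gives
$$\langle B_4f,f\rangle\ge2\int_0^\infty\frac{xu^3}{g_0}\,g^2 .$$
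Convergence of $f$ in $X$ implies locally uniform convergence of $g=-f-2u'F/u^2$ on $(0,\infty)$. By density and Fatou's lemma, the inequality holds for all even $f\in X$. If its left side vanishes, then $g=0$. So $\xi$ is constant and $f$ is a multiple of $u'$. ∎

### 4.2. The spectrum is imaginary

The operator in (6) is a bounded perturbation of a skew-adjoint operator with compact resolvent. Its spectrum thus consists of eigenvalues, and it preserves parity. Let $\lambda\ne0$ be an eigenvalue. Then $f_1\ne0$.

For an odd eigenvector, $\lambda\langle f_2,f_1\rangle=-\langle L_+f_1,f_1\rangle<0$ and $\lambda\langle f_1,f_2\rangle=\langle L_-f_2,f_2\rangle\ge0$. Multiplying these relations gives $\lambda^2\le0$.

For an even eigenvector, $f=f_1$ solves $B_\tau f=0$ with $\tau=-\lambda^2$. If $f$ is a multiple of $u'$, then $\tau=4$. Otherwise
$$0<\langle B_4f,f\rangle=(\tau-4)\langle L_-^{-1}f,f\rangle, \tag{28}$$
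so $\tau$ is real.

Suppose $\tau<0$. Then $\langle L_-^{-1}f,f\rangle<0<\langle L_+f,f\rangle$. Choose an even $\phi$ with $\langle L_+\phi,\phi\rangle<0$. Subtracting a multiple of $f$, we can keep this inequality and arrange that $\langle L_+f,\phi\rangle=0$. Then $\langle L_-^{-1}f,\phi\rangle=0$, and Proposition 7 gives $\langle L_-^{-1}\phi,\phi\rangle<0$. So $L_-^{-1}$ is negative definite on a two-dimensional space, which is impossible. Hence $\tau>0$, and $\lambda$ is imaginary.

### 4.3. The oscillation frequency

The lowest eigenvalue $\nu(\tau)$ of $B_\tau$ is concave in $\tau$, and $\nu(0)<0$. The eigenvalue $\nu(4)=0$ is simple, with
$$\nu'(4)=-\langle L_-^{-1}u',u'\rangle/\|u'\|_{L^2}^2<0.$$
So $\nu$ has exactly one zero $\tau_\varepsilon$ in $(0,4)$. For $0<\tau<4$, the second eigenvalue of $B_\tau=(1-\frac\tau4)L_++\frac\tau4B_4$ is positive. This proves existence and uniqueness of $\omega_\varepsilon=\sqrt{\tau_\varepsilon}$.

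To find the limit, return to the notation of Section 3 and put $z=x/(\sqrt2\varepsilon)$. The operators $\varepsilon L_\pm$ become
$$\mathcal L_\pm=-\tfrac12\partial_z^2+2\varepsilon^2z^2-1+(2\pm1)u^2 .$$
There are real even functions $f$ and $\chi$ with
$$\mathcal L_+f=\varepsilon^2\tau_\varepsilon\chi,\qquad\mathcal L_-\chi=f,\qquad\int_0^1(f^2+\chi^2)\,dz=1 .$$
By (28), $\langle f,\chi\rangle<0$. Since $\mathcal L_-\le\mathcal L_+$, both $\phi=f$ and $\phi=\chi$ satisfy $\langle\mathcal L_-\phi,\phi\rangle<0$.

On $z>1$ we have the identity
$$\phi_z^2+\frac{u_{zz}}u\phi^2=u^2\big((\phi/u)_z\big)^2+\Big(\frac{u_z}u\phi^2\Big)_z .$$
Integrate it, approximating $\phi$ by compactly supported functions and using Fatou's lemma. Since $\mathcal L_-u=0$, we obtain
$$\int_0^1\phi_z^2+\int_1^\infty u^2\big((\phi/u)_z\big)^2\le C\int_0^1\phi^2+C\phi(1)^2 .$$
For any $\alpha>0$ we have $\phi(1)^2\le\alpha\int_0^1\phi_z^2+C_\alpha\int_0^1\phi^2$. So the left side is bounded uniformly in $\varepsilon$.

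Let $Z=1/(4\sqrt2\varepsilon)$. By Theorem 2, $u\ge c$ on $[1,Z]$. Hence
$$|f|+|\chi|\le C(1+|z|)^{1/2}\qquad(|z|\le Z). \tag{29}$$

By the equations, any sequence $\varepsilon\to0$ has a subsequence along which $\tau_\varepsilon\to\tau_0$ and $(f,\chi)\to(f_0,\chi_0)$ in $C^1_{\rm loc}$. The limits are even and satisfy
$$\left(-\tfrac12\partial_z^2+2-3\operatorname{sech}^2z\right)f_0=0,\qquad\left(-\tfrac12\partial_z^2-\operatorname{sech}^2z\right)\chi_0=f_0 .$$
Therefore $f_0=\alpha_1\operatorname{sech}^2z$ and $\chi_0=-\alpha_1+\alpha_2(z\tanh z-1)$. The bound (29) forces $\alpha_2=0$. The normalization then forces $\alpha_1\ne0$.

Finally, (11) says that $w=v_z$ satisfies $\mathcal L_+w=-3\varepsilon^2(p'+p^2)w$, where $p'$ is the derivative in $x$. By (12), (13) and (18), we have $w\to\operatorname{sech}^2z$ and $p'+p^2\to1$ locally uniformly in $z$. On $|z|\le Z$, the function $p'+p^2$ is bounded and $|w|+|w_z|\le Ce^{-|z|/2}$.

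Take $\varphi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and test the equation for $f$ against $\varphi(z/Z)w$. After division by $\varepsilon^2$,
$$\tau_\varepsilon\int\chi\,w\,\varphi(z/Z)\,dz=-3\int(p'+p^2)f\,w\,\varphi(z/Z)\,dz+O(e^{-c/\varepsilon}).$$
We have $\int\operatorname{sech}^2=2$ and $\int\operatorname{sech}^4=4/3$. Dominated convergence gives $-2\alpha_1\tau_0=-4\alpha_1$. So $\tau_0=2$, and $\omega_\varepsilon\to\sqrt2$. ∎
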